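\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\title{Diameters of graphs of reduced words and nested inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gaetz--Gao \cite{gaetz-gao}, conjectured by Reiner--Roichman \cite{reiner-roichman}, that the graph $G(w)$ of reduced words of a permutation $w$ has diameter at least $\frac12|L_2(w)|$. A single injection, which exchanges the smaller entries of two inversions, replaces the case analysis over permutation patterns. The same injection determines the equality cases.
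\end{abstract}

\maketitle

\section{Introduction}

The reduced words of a permutation $w\in S_n$ are the vertices of a graph $G(w)$, whose edges are the \emph{commutation moves} and the \emph{braid moves}
\[
s_is_j\leftrightarrow s_js_i\quad(|i-j|\geq 2),\qquad\qquad s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}.
\]
This graph is connected by a theorem of Tits \cite{tits}. For the longest permutation, Dehornoy--Autord \cite{dehornoy-autord} found the order of growth of its diameter and Reiner--Roichman \cite{reiner-roichman} found the exact value. For general $w$, Reiner and Roichman proposed comparing the diameter with the size of a set $L_2(w)$ of codimension-two subspaces, recalled in Section~\ref{sub:L2}. Their conjectured lower bound was verified for several families by Dahlberg--Kim \cite{dahlberg-kim} and proved by Gaetz--Gao \cite{gaetz-gao}. Our purpose is to give a simpler proof.

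\begin{theorem}[Gaetz--Gao \cite{gaetz-gao}]
\label{thm:bound}
Every $w\in S_n$ satisfies
\begin{equation}
\label{eq:bound}
\diam(G(w))\geq \tfrac12|L_2(w)|.
\end{equation}
\end{theorem}

Cut $12\ldots n$ into four consecutive, possibly empty blocks of lengths $i,k,j,\ell$ and interchange the middle two. The resulting permutation is denoted $\id_i\oplus(\id_j\ominus\id_k)\oplus\id_\ell$. Dahlberg and Kim showed that these permutations attain the bound and conjectured that no others do. We reprove both directions.

\begin{theorem}[Dahlberg--Kim \cite{dahlberg-kim}, Gaetz--Gao \cite{gaetz-gao}]
\label{thm:equality}
The two sides of \eqref{eq:bound} agree exactly when $w=\id_i\oplus(\id_j\ominus\id_k)\oplus\id_\ell$ for some $i,j,k,\ell\geq0$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:bound} known to us is that of \cite{gaetz-gao}. It expands both $|L_2(w)|$ and a lower bound for the distance between two particular reduced words as sums of pattern counts. The coefficients are computed for the pattern $321$ and, in a table of eighteen cases, for twelve patterns of length four. One then averages over $w$ and $w^{-1}$ and compares the coefficients one pattern at a time.

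We keep the reduced words of Gaetz and Gao and their idea of averaging two distances, but we need no pattern counts, no table, and no passage to $w^{-1}$. Every element of $L_2(w)$ is treated as a pair of inversions, and such a pair contributes to one of the two distances unless it is nested in the corresponding order, by value or by position. The theorem then follows because a pair nested in both orders becomes nested in neither when its smaller entries are exchanged. For Theorem~\ref{thm:equality}, this exchange also takes the place of the structure theory of separable permutations used in \cite{gaetz-gao}.

Section~\ref{sec:background} describes reduced words and $L_2(w)$ in terms of inversions. Section~\ref{sub:RR} proves Theorem~\ref{thm:bound}, and Section~\ref{sub:DK} proves Theorem~\ref{thm:equality}.

\section{Background}
\label{sec:background}

\subsection{Inversions and reduced words}

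Fix $w=w_1\ldots w_n\in S_n$. Its entries carry two total orders: the order $<$ by \emph{value}, and the order $\prec$ by \emph{position}, given by $w_1\prec\cdots\prec w_n$. An \emph{inversion} is a pair of entries $(b,a)$ with $b>a$ and $b\prec a$. We call $b$ its \emph{top} and $a$ its \emph{bottom}.

We read a reduced word from right to left as a procedure for sorting $w$, in which $s_i$ swaps the entries in places $i$ and $i+1$. The reduced words are exactly the procedures that end at the identity and remove an inversion with every swap. Each reduced word thus removes the inversions of $w$ in some order, and this order determines the word. We write $d(r,r')$ for distance in $G(w)$.

\subsection{The set $L_2(w)$}
\label{sub:L2}

In the arrangement of hyperplanes $x_a=x_b$ in $\mathbb{R}^n$, the chambers of $\id$ and $w$ are separated by the hyperplanes indexed by inversions. By definition \cite{reiner-roichman}, $L_2(w)$ consists of the codimension-two intersections $X$ such that every hyperplane of the arrangement containing $X$ separates these two chambers. Such an $X$ is either $\{x_a=x_b,\ x_c=x_d\}$ for two inversions with no common entry, or $\{x_a=x_b=x_c\}$ for a decreasing subsequence $c,b,a$ of $w$, that is, an occurrence of $321$. One notion covers both kinds.

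\begin{defin}
A \emph{couple} is an unordered pair of inversions with different tops and different bottoms.
\end{defin}

A couple either has four distinct entries or is $\{(c,b),(b,a)\}$ for a decreasing subsequence $c,b,a$. Hence \emph{$|L_2(w)|$ is the number of couples}.

Two reduced words \emph{disagree} on a pair of inversions if they remove them in opposite orders. The next lemma is the standard lower bound on distances \cite{dehornoy-autord,reiner-roichman}.

\begin{lemma}
\label{lem:distance}
If $r$ and $r'$ disagree on $m$ couples, then $d(r,r')\geq m$.
\end{lemma}

\begin{proof}
A commutation move interchanges two consecutively removed inversions. A braid move reverses three consecutively removed inversions $(c,b),(c,a),(b,a)$, and the only couple among these is $\{(c,b),(b,a)\}$. So each move changes the order of at most one couple.
\end{proof}

\section{Nested inversions}

\subsection{The lower bound}
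\label{sub:RR}

Let $\lhd$ stand for either $<$ or $\prec$.

\begin{defin}
A couple is \emph{nested for $\lhd$} if $\lhd$ compares its tops one way and its bottoms the other way. That is, it can be written as $\{(b,a),(d,c)\}$ with $b\lhd d$ and $c\lhd a$.
\end{defin}

For the two orders, this condition reads
\begin{equation}
\label{eq:nested}
c<a<b<d\qquad\text{and}\qquad b\prec d\prec c\prec a,
\end{equation}
respectively, which explains the name.

\begin{lemma}
\label{lem:sort}
The number of couples not nested for $\lhd$ is at most $\diam(G(w))$.
\end{lemma}

\begin{proof}
Take the entries in $\lhd$-increasing order, and move each one to the left for as long as its left neighbor is larger. After $i$ turns the first $i$ entries taken fill the first $i$ places in increasing order, so this sorts $w$. (For $\prec$ it is insertion sort.) We obtain a reduced word $r$ that removes the inversions in $\lhd$-increasing order of their bottoms.

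Symmetrically, take the entries in $\lhd$-decreasing order, and move each one to the right for as long as its right neighbor is smaller. We obtain a reduced word $r'$ that removes the inversions in $\lhd$-decreasing order of their tops.

A couple that is not nested can be written as $\{(b,a),(d,c)\}$ with $a\lhd c$ and $b\lhd d$. Then $r$ removes $(b,a)$ first and $r'$ removes $(d,c)$ first. Now apply Lemma~\ref{lem:distance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $B$ be the set of couples nested for both orders, and $N$ the set of couples nested for neither. Add the bounds of Lemma~\ref{lem:sort} for the two orders. Couples in $N$ are counted twice, couples in $B$ are not counted, and all others are counted once, so
\begin{equation}
\label{eq:sum}
2\diam(G(w))\geq |L_2(w)|+|N|-|B|.
\end{equation}
By \eqref{eq:nested}, each top of a couple in $B$ is larger than both bottoms and precedes both bottoms. Exchanging the bottoms,
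\[
\varphi\colon\ \{(b,a),(d,c)\}\longmapsto\{(b,c),(d,a)\},
\]
therefore gives another couple. For each order, the exchange preserves the comparison of the tops and reverses that of the bottoms, so the new couple lies in $N$. A second exchange recovers the original couple. Thus $\varphi\colon B\to N$ is injective, and \eqref{eq:sum} gives $2\diam(G(w))\geq|L_2(w)|$.
\end{proof}

\begin{ex}
The permutation $3412$ has two couples. The couple $\{(4,1),(3,2)\}$ lies in $B$, and $\varphi$ sends it to $\{(4,2),(3,1)\}\in N$. Its graph is a single edge, so \eqref{eq:bound} is an equality.
\end{ex}

\begin{remark}
The two words used for $<$ are the words $r_1,r_2$ of \cite{gaetz-gao}, and the two used for $\prec$ are the reverses of their words for $w^{-1}$. Exchanging endpoints to turn a nesting into a crossing is a familiar device in the combinatorics of matchings. The point here is that one exchange does this in both orders at once.
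\end{remark}

\subsection{The equality cases}
\label{sub:DK}

We first compute the diameter when $w$ avoids $321$. The upper bound is the usual argument for distances between linear extensions of a poset (see \cite{felsner-reuter}, and \cite{stembridge} for the connection with reduced words).

\begin{prop}
\label{prop:321}
If $w$ avoids $321$, then every couple lies in $B$ or in $N$, and $\diam(G(w))=|N|$.
\end{prop}

\begin{proof}
Since there is no $321$, no entry is both a top and a bottom. In particular no two tops form an inversion, and no two bottoms do. So $<$ and $\prec$ agree on the tops and agree on the bottoms, and every couple lies in $B$ or in $N$. Lemma~\ref{lem:sort} gives $\diam(G(w))\geq|N|$.

Two tops are never swapped with each other, and neither are two bottoms. Hence in every reduced word each bottom passes its tops from right to left, and each top passes its bottoms from left to right. This fixes the order of any two inversions that do not form a couple. It also fixes the order of a couple $\{(b,a),(d,c)\}\in B$ with $b\prec d\prec c\prec a$, since $(d,c)$ must come before $(b,c)$, and $(b,c)$ before $(b,a)$. Two reduced words can therefore disagree only on couples in $N$.

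If $r\neq r'$, then they disagree on some two inversions that are consecutive in $r$. These form a couple, which has four distinct entries because there is no $321$. So a commutation move in $r$ interchanges them and lowers the number of disagreements by one. Repeating this gives $d(r,r')\leq|N|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
A decreasing subsequence $c,b,a$ gives a couple $\{(c,b),(b,a)\}$ in $N$. It has only three entries, so it is not in $\varphi(B)$, and \eqref{eq:sum} shows that \eqref{eq:bound} is strict. The permutations in the statement avoid $321$, so we may assume that $w$ does too. By Proposition~\ref{prop:321}, equality then holds if and only if $|N|=|B|$, that is, if and only if $\varphi$ is onto. We claim that this is equivalent to the condition
\begin{equation}
\label{eq:complete}
\text{every top forms an inversion with every bottom.}
\end{equation}
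Indeed, if \eqref{eq:complete} holds, then the bottoms of any couple in $N$ can be exchanged, giving a preimage in $B$. Conversely, suppose that $\varphi$ is onto, and let $(b,a)$ and $(d,c)$ be inversions. Either $b=d$, or $a=c$, or they form a couple in $B\cup\varphi(B)$. In each case $(b,c)$ is an inversion.

The permutations in the statement satisfy \eqref{eq:complete}. Conversely, let $w\neq\id$ satisfy \eqref{eq:complete}, so that all tops precede and exceed all bottoms. An entry placed between the first top and the last bottom forms an inversion with one of those two, so it is itself a top or a bottom. Thus $w$ consists of $i$ entries lying in no inversion, then $j$ tops in increasing order, then $k$ bottoms in increasing order, and then $\ell$ entries lying in no inversion. This says that $w=\id_i\oplus(\id_j\ominus\id_k)\oplus\id_\ell$.
\end{proof}

\begin{remark}
When $w$ avoids $321$, the couples in $B$ correspond to the occurrences of the pattern $3412$. If there are $N_{3412}(w)$ of these, Proposition~\ref{prop:321} reads $\diam(G(w))=|L_2(w)|-N_{3412}(w)$. Gaetz and Gao \cite{gaetz-gao} conjecture that the right side is an upper bound for all $w$, so their conjecture holds with equality in the $321$-avoiding case.
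\end{remark}

\begin{thebibliography}{9}

\bibitem{dahlberg-kim}
Samantha Dahlberg and Younghwan Kim.
\newblock Diameters of graphs on reduced words of 12 and 21-inflations.
\newblock 2020. arXiv:2010.15758.

\bibitem{dehornoy-autord}
Patrick Dehornoy and Marc Autord.
\newblock On the distance between the expressions of a permutation.
\newblock {\em European J. Combin.}, 31(7):1829--1846, 2010.

\bibitem{felsner-reuter}
Stefan Felsner and Klaus Reuter.
\newblock The linear extension diameter of a poset.
\newblock {\em SIAM J. Discrete Math.}, 12(3):360--373, 1999.

\bibitem{gaetz-gao}
Christian Gaetz and Yibo Gao.
\newblock Diameters of graphs of reduced words and rank-two root subsystems.
\newblock {\em Proc. Amer. Math. Soc.}, 150:3283--3296, 2022. arXiv:2105.08762.

\bibitem{reiner-roichman}
Victor Reiner and Yuval Roichman.
\newblock Diameter of graphs of reduced words and galleries.
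\newblock {\em Trans. Amer. Math. Soc.}, 365(5):2779--2802, 2013.

\bibitem{stembridge}
John R. Stembridge.
\newblock On the fully commutative elements of {C}oxeter groups.
\newblock {\em J. Algebraic Combin.}, 5(4):353--385, 1996.

\bibitem{tits}
Jacques Tits.
\newblock Le probl\`eme des mots dans les groupes de {C}oxeter.
\newblock In {\em Symposia Mathematica (INDAM, Rome, 1967/68), Vol. 1}, pages 175--185. Academic Press, London, 1969.

\end{thebibliography}

\end{document}
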